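\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\widetilde h}
\newcommand{\R}{{\bf R}}
\newcommand{\OO}{{\cal O}}
\newcommand{\NN}{{\cal N}}
\newcommand{\RR}{{\cal R}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bff}{{\bf f}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\title{Rational invariant tori and the optimal range of Bohr--Sommerfeld asymptotics for non-selfadjoint operators in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider analytic non-selfadjoint perturbations, of strength $\eps\gg h$, of completely integrable semiclassical operators in dimension 2, at a spectral level shared by Diophantine tori and a rational torus. Hitrik and Sj\"ostrand proved that for $\eps\le h^{2/3+\delta}$ the spectrum there consists of the Diophantine lattices and $\OO(\eps^{3/2}/h^2)$ further points. We show that this description holds for all operators of their class exactly when $\eps=o((h/\log(1/h))^{2/3})$, and that almost all lattice points survive, for all operators, exactly when $\eps=o(h^{2/3})$. We also show that the bound $\OO(\eps^{3/2}/h^2)$ is attained.
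\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

This paper concerns the eigenvalues of analytic semiclassical operators in dimension 2 with principal symbol $p+i\eps q+\OO(\eps^2)$, where the flow of $p$ is completely integrable. Building on the complex Bohr--Sommerfeld theory of \cite{MeSj}, Hitrik, Sj\"ostrand and V\~u Ng\d{o}c \cite{HSV} showed that the spectrum is a union of distorted lattices near a level $\Im z=\eps F_0$ attained only by Diophantine tori. Their result allows $\eps$ to be as large as any positive power of $h$. Hitrik and Sj\"ostrand \cite{HS1} then admitted rational tori at the same level. They proved that the lattices persist, along with $\OO(\eps^{3/2}/h^2)$ other eigenvalues, provided that $h\ll\eps\le h^{2/3+\delta}$. Their later papers treat Weyl laws between purely Diophantine levels \cite{HS2} and the eigenvalues created by a rational torus at the edge of the spectral band \cite{HS3}. To our knowledge, the upper bound on $\eps$ in \cite{HS1} has been neither relaxed nor shown to be needed.

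That bound comes from playing a tunneling estimate of size $e^{-1/Ch}$ against a crude determinant bound for the resolvent in the rational region. One might therefore expect the theorem to hold in the whole range of \cite{HSV}. We shall show that it does not, and we shall determine the exact range.

\subsection{General assumptions}

We use the class of operators of \cite{HS1}. The manifold $M$ is either $\R^2$ or a compact real analytic surface. On $\R^2$, the operator $P_\eps$ is the $h$-Weyl quantization of a symbol that is smooth in $\eps$, holomorphic in a fixed tube around $\R^4$, and $\OO(m)$ there for some order function $m\ge1$. The symbol has an expansion
\begin{equation}\label{exp}
P(x,\xi,\eps;h)\sim\sum_{j\ge0}h^jp_{j,\eps}(x,\xi)
\end{equation}
in this space of functions, and $|p_{0,\eps}|\ge m/C$ near infinity. In the compact case $P_\eps$ is an elliptic semiclassical differential operator, whose coefficients have such expansions among bounded holomorphic functions. We assume that $P_{\eps=0}$ is formally selfadjoint and that $p_{0,\eps}=p+i\eps q+\OO(\eps^2)$ with $q$ real. The real energy surface $p^{-1}(0)$ is connected, and $dp\ne0$ on it.

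\subsection{Assumptions related to the complete integrability}

The flow of $H_p$ has an analytic first integral, independent of $p$ almost everywhere. The components $\Lambda$ of its level sets in $p^{-1}(0)$ form a finite connected graph $J$, with the continuity property of \cite[Section 1.2]{HS1}. The open edges of $J$ consist of Lagrangian tori. On no edge is the rotation number $\omega(\Lambda)$, or the torus average $\langle q\rangle(\Lambda)$, constant. With $\langle q\rangle_T$ the average of $q$ along the flow over $[-T/2,T/2]$, put
\[
Q_\infty(\Lambda)=\Big[\lim_{T\to\infty}\inf_\Lambda\langle q\rangle_T,\ \lim_{T\to\infty}\sup_\Lambda\langle q\rangle_T\Big].
\]
We fix $F_0\in\R$ and assume that the leaves with $F_0\in Q_\infty(\Lambda)$ are exactly the following, all lying on open edges:
\begin{itemize}
\item finitely many Diophantine tori $\Lambda_{j,d}$, at least one, with $d_\Lambda\langle q\rangle\ne0$ at each;
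\item one rational torus $\Lambda_r$, at which $d_\Lambda\omega\ne0$ and $\langle q\rangle(\Lambda_r)\ne F_0$.
\end{itemize}
The proofs in \cite{HS1} are also written out for one rational torus. See the end of Section 3 for the case of several.

\subsection{Statement of the main results}

Throughout, $\eps=\eps(h)$ satisfies $h\ll\eps\le h^{\delta_0}$ for some fixed $\delta_0>0$, and
\[
\theta=\frac{\eps^{3/2}}{h},\qquad \nu=\frac{\eps^{3/2}}{h^2},\qquad \hh=\frac h{\sqrt\eps}.
\]
Eigenvalues are counted with their algebraic multiplicities. For small fixed $0<\delta<1/6$ and large fixed $C$, the spectral window is
\[
\RR=\Big[-\frac\eps C,\frac\eps C\Big]+i\eps\Big[F_0-\frac{\eps^\delta}C,F_0+\frac{\eps^\delta}C\Big].
\]
Let $E_d$ be the family of Diophantine quasi-eigenvalues
\[
z(j,k)=P_j^{(\infty)}\Big(h\Big(k-\frac{k_j}4\Big)-\frac{S_j}{2\pi},\eps;h\Big),\qquad k\in{\bf Z}^2 .
\]
Here $P_j^{(\infty)}=p(\xi)+i\eps\langle q\rangle(\xi)+\OO(\eps^2+h)$ is the quantum Birkhoff normal form at $\Lambda_{j,d}$, and $S_j$, $k_j$ are the actions and Maslov indices \cite{HSV,HS1}. Modulo $\OO(h^\infty)$ these numbers depend only on the terms of (\ref{exp}), and we fix one realization of them. In the coordinates $(\Re z,\Im z/\eps)$, each torus contributes a bi-Lipschitz image of a piece of $h{\bf Z}^2$. In particular $\#(E_d\cap\RR)\sim\eps^{1+\delta}/h^2\gg\nu$.

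We say that {\it the Bohr--Sommerfeld description holds to order $N_0$} if there are a family $E_r$ of $\OO(\nu)$ points and a bijection between ${\rm Spec}(P_\eps)$ and $E_d\cup E_r$ in $\RR$, moving no point by more than $h^{N_0}$. As usual, a point of $\RR$ may be paired with a point just outside. Theorem 1.1 of \cite{HS1} gives this to every order when $\eps\le h^{2/3+\delta}$.

\begin{theo}\label{A}
Make the assumptions above, with $h\ll\eps\le h^{2/3}$. For each $N_0\ge2$ there is $C_0>0$ such that for small $h$:
\begin{enumerate}
\item[\rm(i)] If $\theta\log(1/h)\le1/C_0$, the Bohr--Sommerfeld description holds to order $N_0$.
\item[\rm(ii)] In all cases, after a proportion at most $C_0e^{-1/(C_0\theta)}$ of $E_d\cap\RR$ is removed, the remaining points can be matched injectively with eigenvalues of $P_\eps$ at distance at most $h^{N_0}$.
\end{enumerate}
\end{theo}

Call $W=W(h)$ {\it negligible} if its Weyl symbol is holomorphic and $\OO(e^{-1/(C\hh)})$ in a fixed tube around $\R^4$. Since $\hh\le h^{1/2}$, adding $\eps W$ to an operator of our class changes neither (\ref{exp}), nor any of the assumptions, nor $E_d$.

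\begin{theo}\label{B}
There are an operator $P^0_\eps$ on $\R^2$ and a level $F_0$, satisfying the assumptions above, and a constant $C_1>0$, such that for $h\ll\eps\le h^{\delta_0}$ and small $h$:
\begin{enumerate}
\item[\rm(i)] For each $z_*\in\RR$ there is a negligible $W$ such that $z_*$ is an eigenvalue of $P^0_\eps+\eps W$ of multiplicity at least $\nu/C_1$.
\item[\rm(ii)] For each $c_0>0$ there is $N_0$ with the following property. Whenever $\theta\log(1/h)\ge c_0$, there is a negligible $W$ such that a proportion at least $C_1^{-1}e^{-C_1/\theta}$ of $E_d\cap\RR$, hence at least one point, lies at distance greater than $h^{N_0}$ from ${\rm Spec}(P^0_\eps+\eps W)$.
\end{enumerate}
\end{theo}

\begin{cor}\label{C}
Let $h\ll\eps(h)\le h^{\delta_0}$.
\begin{enumerate}
\item[\rm(i)] The Bohr--Sommerfeld description holds to every order, for every operator and level as above, if and only if
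\[
\eps=o\Big(\big(h/\log(1/h)\big)^{2/3}\Big).
\]
The bound $\#E_r=\OO(\eps^{3/2}/h^2)$ cannot be improved for any such $\eps(h)$.
\item[\rm(ii)] The proportion of points of $E_d\cap\RR$ with no eigenvalue within $h^{N_0}$ tends to $0$, for every $N_0$ and every operator and level as above, if and only if $\eps=o(h^{2/3})$.
\end{enumerate}
\end{cor}

\noindent
Indeed, the two conditions say that $\theta\log(1/h)\to0$ and that $\theta\to0$. If one of them fails along a sequence of values of $h$, apply Theorem \ref{B}(ii) along that sequence and take $W=0$ elsewhere. The claim about $\#E_r$ is Theorem \ref{B}(i).

\medskip\noindent
{\it Remark.} The perturbation $W$ depends on $h$, as (\ref{exp}) permits. Thus no hypothesis on the terms of (\ref{exp}) that is satisfied by $P^0_\eps$ can enlarge the range. We do not decide whether a larger range is possible for the exact quantization of an $h$-independent symbol $p+i\eps q$, or for differential operators on compact surfaces.

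\medskip
Section 2 outlines the arguments. Theorem \ref{A} is proved in Section 3, from estimates of \cite{HS1} that are recalled there. Theorem \ref{B} does not use those estimates and occupies Sections 4--6. The appendix contains the symbol bounds for our perturbations.

\section{Outline of the proofs}

For Theorem \ref{A} we compare two perturbation determinants by the argument principle. Their underlying operators differ by $\OO(e^{-1/Ch})$. By Cartan's lemma, the inverse of the rational one is too small to offset this, except in discs of total radius $\OO(\eps e^{-1/(C\theta)})$. The use of trace class perturbations goes back to Markus and Matsaev \cite{MM}, and Cartan's lemma appears already in \cite{HS1}.

The main work is to show that the worst case allowed by Cartan's lemma occurs. Our model separates into one-dimensional operators, which we call levels. About $\eps/h$ of them see the rational torus, with Planck's constant $\hh$. Their resolvents are exponentially large in $1/\hh$, by the pseudospectral effect of \cite{Da,DSZ}, so negligible perturbations can move their spectra; compare \cite{Ha,Ne}. The construction has three steps.

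First, we perturb each of these levels so that $\sim1/\hh$ of its eigenvalues coincide at $z_*$. This is a form of pole assignment \cite{Wo}. The obvious way to do it loses a factor $\log(1/h)$ in the multiplicity. We avoid the loss by using the Lenard recursion for squares of solutions, familiar from the KdV equation \cite{GGKM}.

Second, we connect the levels in series. Their amplifications multiply, and one matrix element of the resolvent exceeds $(\eps/(C|z-z_*|))^{\nu/C}$. Since $\nu=\theta/h$, this beats a given $e^{C'/h}$ in a disc of radius $\sim\eps e^{-C''/\theta}$.

Third, we close the circuit through the Diophantine eigenfunctions, by a perturbation of rank two and size $e^{-C/h}$. This removes the Diophantine eigenvalues in that disc from their places.

\section{Perturbation determinants and the proof of Theorem \ref{A}}

We use two facts from \cite[Chapters IV, V]{GK}. If $T$ is of trace class, then
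\begin{equation}\label{det}
|\det(1+T)|\le e^{\|T\|_{\rm tr}},\qquad \|(1+T)^{-1}\|\le\frac{e^{\|T\|_{\rm tr}}}{|\det(1+T)|}.
\end{equation}
If $P'-P''$ is of trace class, then in a domain where the spectra are discrete,
\begin{equation}\label{WA}
{\rm ord}_z\det\big((P'-z)(P''-z)^{-1}\big)={\rm mult}(z;P')-{\rm mult}(z;P'').
\end{equation}
The following lemma is standard.

\begin{lemma}\label{jensen}
Let $\Omega_0\Subset\Omega_1\Subset\Omega_2$ be fixed bounded domains and let $\zeta_0\in\Omega_2$ be fixed. Let $A(\zeta)=1+T(\zeta)$ be holomorphic in $\Omega_2$, with $\|T\|_{\rm tr}\le\nu_0$, $\nu_0\ge1$, and $A(\zeta_0)^{-1}=\OO(1)$. Then $\det A$ has $\OO(\nu_0)$ zeros $\zeta_l$ in $\Omega_1$, and
\[
\|A(\zeta)^{-1}\|\le e^{C\nu_0}\prod_l|\zeta-\zeta_l|^{-1},\qquad\zeta\in\Omega_0 .
\]
\end{lemma}

\begin{proof}
We have $|\det A|\le e^{\nu_0}$. Since $A^{-1}=1-A^{-1}T$, we also have $|\det A(\zeta_0)|\ge e^{-C\nu_0}$. Jensen's formula, along a chain of discs starting at $\zeta_0$, bounds the number of zeros. After the zeros are divided out, Harnack's inequality gives $|\det A|\ge e^{-C\nu_0}\prod|\zeta-\zeta_l|$ in $\Omega_0$. Now use (\ref{det}).
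\end{proof}

Let $\RR'$ be the rectangle with the same center as $\RR$ and sides twice as long.

\begin{prop}[Hitrik--Sj\"ostrand \cite{HS1}]\label{HS}
Let $h\ll\eps\le h^{\delta_0}$. There are an $h$-dependent Hilbert norm, equivalent to the original one for each $h$, and operators $K,\chi=\OO(1)$, such that $P_d=P_\eps+i\eps K$ and $P_e=P_d+i\eps\chi$ have the following properties in that norm.
\begin{enumerate}
\item[\rm(a)] $\|K\|_{\rm tr}=\OO(\nu)$.
\item[\rm(b)] The eigenvalues of $P_d$ in $\RR'$ are given by $E_d$ modulo $\OO(h^\infty)$.
\item[\rm(c)] There is a fixed open rectangle $\Omega_2\ni iF_0$, containing the closure of $\RR'/\eps$, such that $(P_e-z)^{-1}=\OO(1/\eps)$ for $z\in\eps\Omega_2$. For some fixed $\zeta_0\in\Omega_2$, also $(P_e-i\eps K-\eps\zeta_0)^{-1}=\OO(1/\eps)$.
\item[\rm(d)] For fixed $N_1$, if $z\in\RR'$ and ${\rm dist}(z,E_d)\ge h^{N_1}$, then $P_d-z$ is invertible and $K(P_d-z)^{-1}\chi=\OO(e^{-1/Ch})$.
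\end{enumerate}
\end{prop}

\noindent
In the numbering of the arXiv version of \cite{HS1}, (a) is in Proposition 5.2, and (b) is the first remark after Proposition 5.3. The bounds (c) are proved in the discussion leading to Proposition 5.4; our $\chi$ is $C\widetilde\chi_d$ and $P_e-i\eps K$ is $P_r$. Finally, (d) is Proposition 5.3 together with the estimate of the term $L_2$ in the proof of Proposition 5.5. That estimate uses only the location of the support of the cutoff $\chi_d$, which contains the support of $\widetilde\chi_d$. It involves neither $P_r$ nor the bound $\eps\le h^{2/3+\delta}$.

\begin{proof}[Proof of Theorem \ref{A}]
Put $N_1=N_0+3$ and $A(z)=1-i\eps K(P_e-z)^{-1}$. The resolvent identity gives
\[
(P_\eps-z)(P_d-z)^{-1}=A(z)+E(z),\qquad E(z)=\eps^2K(P_d-z)^{-1}\chi(P_e-z)^{-1}.
\]
The operator $E(z)$ is of trace class. By (c) and (d), $\|E(z)\|\le e^{-2c/h}$ for some $c>0$, when $z$ is as in (d).

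Since $A(z)^{-1}=1+i\eps K(P_e-i\eps K-z)^{-1}$ at $z=\eps\zeta_0$, Lemma \ref{jensen} applies in the variable $z/\eps$. It gives $n=\OO(\nu)$ zeros $z_l$ of $\det A$, which we take as $E_r$. By Cartan's lemma \cite[Chapter I]{Le}, for $0<\tau\le1$ we have $\prod(|z-z_l|/\eps)\ge(\tau/e)^n$ outside at most $n$ discs, whose radii $r_l$ have sum at most $2\eps\tau$. Outside these discs,
\[
\|A(z)^{-1}\|\le\exp\big(C'\nu\log(e^2/\tau)\big),\qquad z\in\RR'.
\]
Choose $\tau=e^2\exp(-c/(C'\theta))$, so that this bound equals $e^{c/h}$. We may assume $\tau\le1$, since otherwise both assertions are empty for large $C_0$.

Let $X$ be the union of Cartan's discs and of the discs of radius $h^{N_1}$ centered at the points of $E_d$ near $\RR'$. In $\RR'\setminus X$, the operator $A+sE$ is invertible for $0\le s\le1$. Hence $P_\eps$ has no spectrum there. If $X_0$ is a component of $X$ with closure inside $\RR'$, the variation of the argument of $\det(A+sE)$ along $\partial X_0$ is independent of $s$. By (\ref{WA}) and (b),
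\begin{equation}\label{count}
\#({\rm Spec}(P_\eps)\cap X_0)=\#(E_d\cap X_0)+\#(E_r\cap X_0).
\end{equation}

There are $\OO(h^{-2})$ discs in all. If $\tau\le h^{N_1}$, every component therefore has diameter less than $h^{N_0}$, and (\ref{count}) gives the Bohr--Sommerfeld description. This is the case when $\theta\log(1/h)\le1/C_0$, which proves (i).

Suppose now that $\tau>h^{N_1}$. A point of $E_d\cap\RR$ at distance more than $h^{N_0}$ from Cartan's discs lies in a component of diameter less than $h^{N_0}$. Such points are matched by (\ref{count}). The number of remaining points is at most
\[
C\sum_l\Big(1+\frac{r_l}h\Big)\Big(1+\frac{\min(r_l,\eps^{1+\delta})}{\eps h}\Big)\le C\Big(\nu+\frac\tau h+\frac{\tau\eps^{1+\delta}}{h^2}\Big).
\]
Here $\theta\ge1/(C\log(1/h))$, so that $\eps^{1+\delta}\ge h$. The proportion is thus $\OO(\eps^{1/2-\delta}+\tau)$. Finally $\eps^{1/2-\delta}\le h^{2/9}\le\tau^{2/(9N_1)}$, and (ii) follows.
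\end{proof}

\noindent
{\it Remark.} With several rational tori, a case stated but not written out in \cite{HS1}, one needs Proposition \ref{HS} with a pair $K_j,\chi_j$ for each torus, and the bound (d) also for $K_j(P_d-z)^{-1}K_l$, $j\ne l$. Given these estimates, the proof applies with $A$ replaced by the product of the corresponding $A_j$.

\section{A model operator}

\subsection{Separation of variables}

On $L^2(\R)$ let $a=2^{-1/2}(x+h\partial_x)$ and $\NN=a^*a$. Let $e_n$, $n\ge0$, be the Hermite basis, so that $\NN e_n=hne_n$ and $a^*e_n=\sqrt{h(n+1)}\,e_{n+1}$. Put
\begin{equation}\label{model}
L=\frac{(\NN-1)^2}\eps+i(\NN-1+a+a^*),\qquad P^0_\eps=\eps L\otimes1+1\otimes\NN-\frac14 .
\end{equation}
With $I_j=(x_j^2+\xi_j^2)/2$ and $s=I_1-1$, we have
\[
p=s^2+I_2-\tfrac14,\qquad q=s+\sqrt2\,x_1 .
\]
The general assumptions hold with $m=\langle(x_1,\xi_1)\rangle^4+\langle(x_2,\xi_2)\rangle^2$. The leaves are labeled by $s\in[-\frac12,\frac12]$, and the frequencies are $(2s,1)$. We have $\langle q\rangle=s$. Moreover $Q_\infty=\{s\}$ for $s\ne0$, while $Q_\infty=[-2,2]$ for $s=0$. Thus $F_0=\sqrt2/4$ satisfies our assumptions, with one Diophantine torus $s=F_0$ and the rational torus $s=0$.

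We call $L^2(\R)\otimes e_k$ the {\it level} $k$. On it,
\[
P^0_\eps-z=\eps(L-w_k(z)),\qquad w_k(z)=\frac{z+1/4-hk}\eps .
\]
Since $\Re L\ge0$, we have $\|(L-w)^{-1}\|\le1/|\Re w|$ for $\Re w<0$.

\begin{lemma}\label{soft}
Let $|w_0|\le1/\eps$, $|\Im w_0|\le1$, and $\nu_0=1+\hh^{-1}\langle w_0\rangle^{-1/2}$. Then $L$ has $\OO(\nu_0)$ eigenvalues in the disc $D(w_0,2)$. If $w\in D(w_0,1)$ and ${\rm dist}(w,{\rm Spec}(L))\ge d$, $0<d\le1$, then $\|(L-w)^{-1}\|\le\exp(C\nu_0\log(2/d))$.
\end{lemma}

\begin{proof}
Let $H=\eps^{-1}(\NN-1)^2-\Re w_0$. The second term of $L$ in (\ref{model}), applied to $u$, has norm at most $C\|u\|+C\eps\|Hu\|$. For a large constant $C'$, the projection $\Pi_0=1_{[-C',C']}(H)$ has rank $\OO(\nu_0)$, and $|H+3C'\Pi_0|\ge C'$. By Neumann series, $L+3C'\Pi_0-w$ has a uniformly bounded inverse for $|w-w_0|<C'/2$. So does $L-w$ at $w=w_0+iC'/4$. Apply Lemma \ref{jensen} to $(L-w)(L+3C'\Pi_0-w)^{-1}$.
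\end{proof}

We also need an elementary decay estimate. Let $T=T_0+T_1$ be a tridiagonal matrix with diagonal part $T_0$. Let ${\cal I}_0\supset{\cal I}_1\supset\cdots$ be sets of indices such that ${\cal I}_l$ contains all neighbors of ${\cal I}_{l+1}$. Suppose that $\|1_{{\cal I}_0}T_0^{-1}\|\le1$ and $\|1_{{\cal I}_0}T_0^{-1}T_1\|\le1/2$. Then $\|1_{{\cal I}_{l+1}}u\|\le\|Tu\|+\frac12\|1_{{\cal I}_l}u\|$, and so
\begin{equation}\label{tail}
\|1_{{\cal I}_l}u\|\le2\|Tu\|+2^{-l}\|u\| .
\end{equation}

\subsection{Floquet solutions and the spectrum of the model}

Define the Bargmann map $U:L^2(\R)\to L^2(\R/2\pi{\bf Z})$ by $Ue_n=\gamma_ne^{inx}$, where $\gamma_n$ is proportional to $(h^nn!)^{-1/2}$ and $\gamma_{[1/h]}=1$. It is injective, its range consists of smooth functions, and it intertwines $\NN,a^*,a$ with $hD,e^{ix},e^{-ix}hD$. Hence $UL={\cal L}U$, where
\[
{\cal L}=\eps^{-1}(hD-1)^2+i(hD-1+e^{ix}+e^{-ix}hD).
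\]
Completing the square gives
\begin{equation}\label{gauge}
\Gamma{\cal L}\Gamma^{-1}=(\hh D)^2+iV,\qquad V=2\cos x+\frac h2e^{-ix}-\frac{i\eps}4(1+e^{-ix})^2,
\end{equation}
where
\[
\Gamma(x)=\exp\Big(\frac ih\int_0^x\Big(\frac{i\eps}2(1+e^{-it})-1\Big)dt\Big).
\]
The operator (\ref{gauge}) acts on functions with $u(x+2\pi)=\mu u(x)$, where $\mu=\exp(2\pi i(i\eps/2-1)/h)$. Note that $|\mu|<1$. Also $\mu^{\pm1}$, and $\Gamma^{\pm1}$ on $[-\pi,\pi]$, are $\OO(e^{C\eps/h})$, and $\eps/h=o(1/\hh)$.

For a large fixed $A_0$, let $\Re w>A_0$ and $|\Im w-F_0|<1/10$. Put
\[
\Phi(x,w)=\int_0^x(w-iV)^{1/2}dt,\qquad\kappa_0(w)=\frac{\Phi(2\pi,w)}{2\pi}.
\]
Then $\kappa_0=w^{1/2}(1+\OO(\eps|w|^{-1}+|w|^{-2}))$, so that $\Im\kappa_0\sim|w|^{-1/2}$.

\begin{lemma}\label{floquet}
For these $w$, the equation $((\hh D)^2+iV-w)u=0$ has solutions $u_\pm$, holomorphic in $w$, with $u_\pm(x+2\pi)=e^{\pm2\pi i\kappa/\hh}u_\pm(x)$. Here $\kappa=\kappa_0+\OO(\hh^2|w|^{-1/2})$, and
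\[
u_\pm=(\Phi'_x/\kappa_0)^{-1/2}e^{\pm i\Phi/\hh}(1+\OO(\hh)),\qquad|\Re x|\le2\pi,\quad|\Im x|\le1 .
\]
\end{lemma}

\begin{proof}
The variable $y=\Phi/\kappa_0$ satisfies $y'=1+\OO(|w|^{-1})$ for $|\Im x|<4$, and $y(x+2\pi)=y(x)+2\pi$. The substitution $u=(y')^{-1/2}v(y)$ gives $\hh^2v''+\kappa_0^2v=\hh^2Qv$. Here $Q$ is periodic, holomorphic and $\OO(|w|^{-1})$ for $|\Im y|<3$. The function $v=\exp(i\hh^{-1}\int_0^y(\pm\kappa_0+r_\pm))$ is a solution if
\[
r_\pm=-(\hh D\pm2\kappa_0)^{-1}(r_\pm^2+\hh^2Q).
\]
In the algebra of periodic functions with norm $\sum|\widehat r(n)|e^{2|n|}$, the inverse has norm at most $1/(2\Im\kappa_0)=\OO(|w|^{1/2})$. The right hand side is therefore a contraction on a ball of radius $C\hh^2|w|^{-1/2}$. The Wronskian of the two solutions is a constant, of size $\sim|\kappa_0|/\hh$, so their multipliers are reciprocal.
\end{proof}

Consider the eigenvalues of $P^0_\eps$ with $|\Re z|\le2\eps$ and $|\Im z/\eps-F_0|\le1/20$. Call such an eigenvalue of the level $k$ {\it regular} if $\Re w_k(z)\ge A_0+1$, and {\it exceptional} otherwise.

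\begin{prop}\label{spec0}
There are $\OO(\nu)$ exceptional eigenvalues. The regular ones are simple on their levels, satisfy $\Re w_k(z)\ge1/(25\eps)$, and are at mutual distances at least $\eps h/C$.
\end{prop}

\begin{proof}
The exceptional eigenvalues come from $\OO(\eps/h)$ levels. Each contributes $\OO(1/\hh)$ of them, by Lemma \ref{soft}.

The map $U$ sends generalized eigenvectors of $L$ injectively to those of ${\cal L}$. The eigenvalues of ${\cal L}$ are, with multiplicity, the zeros of $(e^{2\pi i\kappa/\hh}-\mu)(e^{-2\pi i\kappa/\hh}-\mu)$. The second factor does not vanish, because $\Im\kappa>0$ and $|\mu|<1$. We obtain the condition
\begin{equation}\label{BS}
\sqrt\eps\,\kappa(w)=hn-1+i\eps/2,\qquad n\in{\bf Z}.
\end{equation}
Taking imaginary parts gives $(\eps\Re w)^{1/2}=\Im w+\OO(1/A_0)+o(1)\in[\frac15,\frac12]$. In this range, Cauchy's inequality gives $\kappa'=\frac12w^{-1/2}(1+\OO(\eps^2+\hh^2))$, and $\hh^2=o(\eps)$. Thus $|\kappa'|\sim\sqrt\eps$ and $-\arg\kappa'\sim\eps$. It follows that the roots of (\ref{BS}) are simple and that each $n$ gives at most one. It also follows that roots with indices $n,n'$ satisfy $|\Im(w-w')|\sim h|n-n'|$. Eigenvalues with the same $n$ and different $k$ differ by a nonzero multiple of $h$.
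\end{proof}

\section{The resolvent of the model near the rational torus}

Fix $w^0=A_0+2+iF_0$. Let $\eta>0$ be a small constant, to be fixed in Section 6, and let $\Omega=D(w^0,3\eta)$. We write
\[
X=\OO[t]\quad\hbox{if}\quad\|X\|\le\exp\big((t+C\eta)/\hh\big)\ \hbox{ for small }h,
\]
with $C$ independent of $\eta$. For scalars, $X\asymp[t]$ means that $X=\OO[t]$ and $1/X=\OO[-t]$. Powers of $h$ and factors $e^{o(1)/\hh}$ are absorbed in this notation. The estimates below are uniform for $w,w'\in\Omega$.

\subsection{The resolvent on the circle}

Let
\[
\varphi(x)=-\Im\int_0^x(w^0-2i\cos t)^{1/2}dt,\qquad x_0=\arccos(F_0/2),\qquad S=\varphi(x_0)>0 .
\]
The function $\varphi$ is odd, $\varphi'$ has the sign of $2\cos x-F_0$, and $\varphi(x+2\pi)-\varphi(x)$ is a negative constant. In $L^2(-\pi,\pi)$ put
\[
g_w=e^{-S/\hh}1_{[0,\pi]}u_+,\qquad f_w=e^{-S/\hh}1_{[-\pi,0]}u_- .
\]
Their norms are $\asymp[0]$. Let $j_0=[2(\Re w^0)^{1/2}/\hh]$.

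\begin{lemma}\label{circle}
There is $0<\alpha\le S/4$, independent of $\eta$, such that for small $\eta$ the following holds. The operator ${\cal G}=\Gamma({\cal L}-w)^{-1}\Gamma^{-1}$ exists, and its kernel is
\begin{equation}\label{G}
\sigma_0(w)\big(g_w(x)f_w(y)+f_w(x)g_w(y)\big)+\OO[2S-4\alpha],
\end{equation}
with $\sigma_0\asymp[2S]$ holomorphic. Moreover,
\begin{equation}\label{saddle}
\int g_wg_{w'}e^{-ij_0x}\asymp[0],\qquad\int f_w^2e^{ij_0x}\asymp[0],\qquad\int g_w^2e^{ij_0x}=\OO[-4\alpha].
\end{equation}
\end{lemma}

\begin{proof}
On the real line, $|u_\pm(x)|\le\exp((\pm\varphi(x)+C\eta(1+|x|))/\hh)$. The Green function on $\R$ is $G(x,y)=c\,u_+(\max(x,y))u_-(\min(x,y))$, with $|c|\sim1/\hh$. The kernel of ${\cal G}$ is $\sum_l\mu^lG(x,y+2\pi l)$.

On $\{x\ge y\}$, the function $\varphi(x)-\varphi(y)$ has the maximum $2S$, attained only at the points $(x_0,-x_0)+2\pi l(1,1)$. It tends to $-\infty$ linearly in $x-y$. Hence the series converges. The term $l=0$, restricted to $xy<0$, is the main term of (\ref{G}), with $\sigma_0=ce^{2S/\hh}$. All other contributions stay away from the maximum, and are $\OO[2S-4\alpha]$ for some $\alpha>0$.

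The first integral in (\ref{saddle}) has the phase $\Phi(x,w)+\Phi(x,w')-\hh j_0x$. For $w=w'=w^0$ and in the limit $h\to0$, this phase has a nondegenerate critical point at $x_0$, where the second derivative is a positive multiple of $i$. Its imaginary part $-2\varphi$ has there its strict minimum on $[0,\pi]$. In general the critical point and the critical value move by $\OO(\eta)$. Deform the contour through the critical point and apply the saddle point method, using Lemma \ref{floquet}. This gives the first estimate, and the second is proved in the same way at $-x_0$.

In the third integral, the derivative of the phase has positive real part. The contour $x+it\sin x$, with $t>0$ small and fixed, gives the estimate, after decreasing $\alpha$.
\end{proof}

\subsection{Transfer to the Hermite basis}

Let $\Pi$ be the projection onto the basis vectors, $e_n$ or $e^{inx}$, with $|hn-1|\le Z\sqrt\eps$. The constant $Z$ is chosen below. For these $n$ we have $\gamma_n^{\pm1}=e^{o(1)/\hh}$, because there are $\OO(1/\hh)$ of them and $\gamma_{n+1}/\gamma_n=1+\OO(\sqrt\eps)$.

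For an operator $B$, let $\tn B$ be the larger of $\|B\|$ and the supremum of its Weyl symbol in the tube where all imaginary parts are at most $\eta$ in absolute value. For $1\le|j|\le2j_0$, Lemma \ref{app}(a) gives trace class operators $B_j$ with
\begin{equation}\label{Bj}
\tn{B_j}=\OO[0],\qquad\Pi(B_j-U^{-1}e^{ijx}U)\Pi=\OO[-4\alpha].
\end{equation}
If $b=\sum b_je^{ijx}$ has only these frequencies, put $B(b)=\sum b_jB_j$ and $|b|=\sum|b_j|$. Below, a star on a vector symbol denotes a linear functional, so that $\bg\bff^*$ is an operator of rank one.

\begin{prop}\label{transfer}
The resolvent $R(w)=(L-w)^{-1}$ exists in $\Omega$. There are vectors $\bff_w,\bg_w$ and functionals $\bff_w^*,\bg_w^*$, holomorphic in $w$, of size $\OO[0]$ and unchanged by $\Pi$, such that
\begin{gather}
R=\sigma_0(\bg\bff^*+\bff\bg^*)+\OO[2S-4\alpha],\label{R}\\
\bg_w^*B(b)\bg_{w'}=\int g_wbg_{w'}+\OO[-4\alpha]\,|b| .\label{overlap}
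\end{gather}
In (\ref{overlap}), either or both of the letters $g$ may be replaced by $f$.
\end{prop}

\begin{proof}
The operator $L$ has compact resolvent, and its eigenvalues are eigenvalues of ${\cal L}$. Hence $R$ exists, and $UR=({\cal L}-w)^{-1}U$.

The matrices of $L-w$, ${\cal L}-w$ and their transposes are tridiagonal, with off-diagonal entries $\OO(1+h|n|)$. They satisfy the hypotheses of (\ref{tail}) on $\{|hn-1|\ge Z_0\sqrt\eps\}$, for $Z_0$ large. Taking $Z\gg Z_0$, we get
\begin{equation}\label{zone}
\|(1-\Pi)R\|+\|R(1-\Pi)\|\le4+e^{-4\alpha/\hh}\|R\|,
\end{equation}
and the same for $({\cal L}-w)^{-1}$.

Put $T=\Gamma U\Pi$ and $T'=U^{-1}\Pi\Gamma^{-1}$. They are $\OO[0]$, and $\Pi R\Pi=T'{\cal G}T$. Define $\bg=T'g$ and $\bg^*v=\int g\,Tv$, and likewise $\bff$ and $\bff^*$. Then (\ref{G}) and (\ref{zone}) give first $R=\OO[2S]$, and then (\ref{R}).

Let $\widehat\Pi=TT'=\Gamma\Pi\Gamma^{-1}$. By (\ref{zone}), $(1-\widehat\Pi){\cal G}$ and ${\cal G}(1-\widehat\Pi)$ are $\OO[2S-4\alpha]$. Apply the first operator, and the transpose of the second, to $\overline f$ and $\overline g$. Since $f$ and $g$ have disjoint supports, (\ref{G}) shows that $\widehat\Pi$ and its transpose change $f$ and $g$ by $\OO[-4\alpha]$. Finally, $TB(b)T'=\widehat\Pi b\widehat\Pi+\OO[-4\alpha]|b|$ by (\ref{Bj}), and (\ref{overlap}) follows.
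\end{proof}

We shall use the following algebraic identity twice. Let $R=R_0+XY$ be the inverse of an operator $H$, where $XY$ has finite rank. Let $B$ be of trace class, with $\|R_0\|\,\|B\|\le1/2$. Put $\widetilde X=(1+R_0B)^{-1}X$ and $\widetilde Y=Y(1+BR_0)^{-1}$. Then $1+RB=(1+R_0B)(1+\widetilde XYB)$, and therefore
\begin{equation}\label{wood}
\begin{split}
(H+B)^{-1}&=(1+R_0B)^{-1}R_0+\widetilde X(1+YB\widetilde X)^{-1}\widetilde Y,\\
\det(1+RB)&=\det(1+R_0B)\det(1+YB\widetilde X).
\end{split}
\end{equation}

The first use makes one rank one term dominant. Put $B^-=e^{(\alpha-2S)/\hh}B_{j_0}$ and $S_1=2S+\alpha$. Take $X=(\bg,\bff)$, and let $Y$ be the column with entries $\sigma_0\bff^*,\sigma_0\bg^*$. Then $\widetilde X=X+\OO[-3\alpha]$ and $\widetilde Y=Y+\OO[2S-3\alpha]$. By (\ref{saddle}), (\ref{overlap}) and $fg=0$,
\[
1+YB^-\widetilde X=\begin{pmatrix}1&\beta\\0&1\end{pmatrix}+\OO[-2\alpha],\qquad\beta=\sigma_0e^{(\alpha-2S)/\hh}\int f^2e^{ij_0x}\asymp[\alpha].
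\]
The determinant of this matrix is $1+\OO[-\alpha]$. Its inverse is $\OO[0]$ apart from the term $-\beta$ in the upper right corner. Hence $L+B^--w$ is invertible in $\Omega$, and
\begin{equation}\label{rankone}
(L+B^--w)^{-1}=\sigma(w)\big(\bg_w\bg_w^*+\OO[-\alpha]\big),\qquad\sigma=-\beta\sigma_0\asymp[S_1].
\end{equation}

\subsection{Eigenvalues of high multiplicity}

\begin{prop}\label{tune}
Let $w_*\in D(w^0,2\eta)$ and $M_1=[\eta^2/\hh]$. There are an operator $B$ with $\tn B=\OO[-S_1]$ and a holomorphic function $d=\OO[0]$ in $\Omega$ with the following properties. The zeros of $d$ are the eigenvalues of $L+B^-+B$ in $\Omega$, with multiplicity. The function $d$ vanishes to order at least $M_1$ at $w_*$. The product below is holomorphic, and
\begin{equation}\label{dR}
d(w)(L+B^-+B-w)^{-1}=\sigma(w)\big(\bg_w\bg_w^*+\OO[-\alpha]\big).
\end{equation}
\end{prop}

\begin{proof}
On $[0,\pi]$, the function $v=g_w^2$ satisfies
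\[
4wv'=-\hh^2v'''+4iVv'+2iV'v .
\]
For a trigonometric polynomial $b$ of mean zero, with primitive $\partial^{-1}b$ of mean zero, put
\[
\Theta b=-\frac{\hh^2}4b''+iVb+\frac i2V'\,\partial^{-1}b .
\]
Suppose that the frequencies of $b$ lie in $[-2j_0,-1]$. Then $|\Theta b|\le C|b|$, and the frequencies move by at most 2. Multiply the equation for $v$ by $\partial^{-1}b$ and integrate by parts. At $0$ and $\pi$, the function $v$ and its first two derivatives are $\OO[-2S]$. We obtain
\begin{equation}\label{lenard}
\int(\Theta b)g_w^2=w\int bg_w^2+\OO[-2S]\,|b| .
\end{equation}

For a polynomial $\psi(w)=\sum_{l<M_1}\psi_l(w-w_*)^l$, put $|\psi|=\sum|\psi_l|$ and
\[
B_\psi=e^{-S_1/\hh}B\big(\psi(\Theta)e^{-ij_0x}\big).
\]
All frequencies that occur lie within $2M_1<j_0/2$ of $-j_0$, and $C^{M_1}=\OO[0]$. Hence $\tn{B_\psi}=\OO[-S_1]|\psi|$.

Let $|\psi|=\OO[0]$, and apply (\ref{wood}) to (\ref{rankone}) and $B_\psi$. The determinant $\det(1+YB_\psi\widetilde X)$ is now a scalar $d_\psi(w)$, continuous in $\psi$. By (\ref{WA}) its zeros are the eigenvalues. By (\ref{overlap}) and the iteration of (\ref{lenard}),
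\[
d_\psi=1+\psi I+\rho_\psi,\qquad I(w)=\sigma(w)e^{-S_1/\hh}\int g_w^2e^{-ij_0x}\asymp[0],\qquad\rho_\psi=\OO[-\alpha].
\]
In particular $d_\psi=\OO[0]$, and (\ref{wood}) gives (\ref{dR}).

It remains to choose $\psi$. Let $|1/I|\le e^{C'\eta/\hh}$ in $\Omega$, and consider the ball $|\psi|\le e^{(C'+1)\eta/\hh}$. On it, $|\rho_\psi|\le1$ if $\eta$ is small. Send $\psi$ to the Taylor polynomial of degree less than $M_1$ of $-(1+\rho_\psi)/I$ at $w_*$. By Cauchy's inequalities in $D(w_*,\eta)$, the image has norm at most $2M_1\eta^{-M_1}e^{C'\eta/\hh}$. It lies in the ball, since $\eta^2\log(1/\eta)<\eta/2$. Brouwer's theorem gives a fixed point $\psi$. For it, $d_\psi/I=\psi+(1+\rho_\psi)/I$ vanishes to order at least $M_1$ at $w_*$.
\end{proof}

\section{Coupling the tori: proof of Theorem \ref{B}}

\subsection{Connecting the levels}

Let $z_*\in\RR$ and $\ell=\log(1/h)$. Define two intervals of levels,
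\[
{\cal C}=\{k;\,|\Re w_k(z_*)-\Re w^0|\le\eta\}\subset{\cal S}=\{k;\,-2\le\Re w_k(z_*)\le\ell^4\}.
\]
Write ${\cal C}=\{k_0,\dots,k_1\}$. It has $M_2=(2+o(1))\eta\eps/h$ elements, so that $M_1M_2\ge\eta^3\nu$. The levels outside ${\cal S}$ will be called {\it outer}.

For $k\in{\cal C}$, let $B^{(k)}$ and $d_k$ be given by Proposition \ref{tune} with $w_*=w_k(z_*)$. Let $\chi_k,\chi_k^+$ be given by Lemma \ref{app}(b) for the set ${\cal S}\cup\{\min{\cal S}-1\}$. Put
\[
W_1=\sum_{k=k_0}^{k_1}(B^-+B^{(k)})\otimes\chi_k+e^{-S_1/\hh}\sum_{k=k_0}^{k_1-1}B_{-j_0}\otimes\chi_k^+,\qquad P^1=P^0_\eps+\eps W_1 .
\]
For small $\eta$ we have $\tn{W_1}\le e^{-S/\hh}$, so $W_1$ is negligible.

The operator $P^1$ is a direct sum of three parts. On the levels in ${\cal S}\setminus{\cal C}$ it equals $P^0_\eps$. On the outer levels it equals $P^0_\eps+\OO(e^{-S/\hh})$. On the levels in ${\cal C}$, the operator $\eps^{-1}(P^1-z)$ is block bidiagonal, with diagonal blocks $L+B^-+B^{(k)}-w_k(z)$ and subdiagonal blocks $e^{-S_1/\hh}B_{-j_0}$. For $|z-z_*|\le\eta\eps$, the eigenvalues of this last part are therefore the zeros of
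\[
d(z)=\prod_{k\in{\cal C}}d_k(w_k(z)).
\]
The point $z_*$ is a zero of order at least $\eta^3\nu$. This proves Theorem \ref{B}(i), with $W=W_1$.

Let $v$ be the vector $\Pi B_{-j_0}\bg_{w^0}$, placed on the level $k_0$. Let $v^*$ be the functional $\bg_{w^0}^*B_{-j_0}\Pi$, placed on the level $k_1$.

\begin{prop}\label{chain}
Fix $\eta$ small enough. The function $\Sigma(z)=\eps\,d(z)\,v^*(P^1-z)^{-1}v$ is holomorphic for $|z-z_*|\le\eta\eps$, and there
\begin{equation}\label{gain}
|\Sigma(z)|\ge e^{-C\nu},\qquad|d(z)|\le e^{C\nu}\Big(\frac{|z-z_*|}{\eta\eps}\Big)^{\eta^3\nu}.
\end{equation}
\end{prop}

\begin{proof}
The second bound is the Schwarz lemma for each $d_k$, since $M_2/\hh=\OO(\nu)$. For the first, write $\bg_k=\bg_{w_k(z)}$. Inverting the bidiagonal matrix and using (\ref{dR}), we get
\[
\Sigma=\pm e^{S_1/\hh}\prod_{k\in{\cal C}}\big(\sigma(w_k)e^{-S_1/\hh}\big)\cdot v^*Q_{k_1}B_{-j_0}Q_{k_1-1}\cdots B_{-j_0}Q_{k_0}v,
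\]
where $Q_k=\bg_k\bg_k^*+\OO[-\alpha]$ is holomorphic. By (\ref{saddle}) and (\ref{overlap}), $\bg_w^*B_{-j_0}\bg_{w'}\asymp[0]$ for all $w,w'\in\Omega$. Hence, if $\|u\|\le e^{-\alpha/(2\hh)}$,
\[
Q_kB_{-j_0}(\bg_{w'}+u)=c_k(\bg_k+u'),\qquad c_k\asymp[0],\quad u'=\OO[-\alpha].
\]
For small $\eta$ we again have $\|u'\|\le e^{-\alpha/(2\hh)}$, so the step can be iterated with the same constants. The first step and the final pairing with $v^*$ are of the same form, because $\Pi$ fixes $\bg$ and $\bg^*$. Thus $\Sigma$ is $e^{S_1/\hh}$ times a product of $2M_2+1$ factors, each $\asymp[0]$.
\end{proof}

\subsection{Removing Diophantine eigenvalues}

Let $t=e^{-C_2/h}$, where the constant $C_2$ will be determined by Lemma \ref{app}(c). Since $\nu/\theta=1/h$, (\ref{gain}) gives a constant $C_3$ such that
\begin{equation}\label{beat}
\eps t^2|\Sigma(z)|>|d(z)|\quad\hbox{for}\quad|z-z_*|\le2r,\qquad r=\frac\eps{C_3}e^{-C_3/\theta}.
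\end{equation}
Assume now that $\theta\ell\ge c_0$. We can then fix $N_1\ge5$, depending on $c_0$, with $h^{N_1}\le r$. Call a regular eigenvalue of $P^0_\eps$ {\it isolated} if no exceptional eigenvalue lies within $h^3$ of it.

\begin{prop}\label{remove}
There is a negligible $W$ such that $P^0_\eps+\eps W$ has no eigenvalue in $D(\lambda,h^{N_1})$, for any isolated $\lambda\in D(z_*,r)$.
\end{prop}

\begin{proof}
Let ${\cal E}$ be the set of these $\lambda$. By Proposition \ref{spec0}, they belong to outer levels and there are $\OO(h^{-2})$ of them. Each is a simple eigenvalue of $P^0_\eps$, and the only one within $h^3$.

Let $\gamma_\lambda$ be the circle $|z-\lambda|=h^{N_1}$. For $z\in\gamma_\lambda$, an outer level has either $\Re w_k\le-1$ or $\Re w_k\ge\ell^4/2$. In the second case Lemma \ref{soft} applies with $\nu_0\ell=o(1/\hh)$. So, on the outer levels,
\begin{equation}\label{outer}
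\|(P^0_\eps-z)^{-1}\|\le e^{o(1)/\hh},\qquad z\in\gamma_\lambda .
\end{equation}
Consequently the outer part of $P^1$ has exactly one eigenvalue inside $\gamma_\lambda$ and none on it. Its resolvent on $\gamma_\lambda$ differs from that of $P^0_\eps$ by $\OO(e^{-S/(2\hh)})$.

Write the spectral projection of $P^0_\eps$ at $\lambda$ as $\phi_\lambda\phi_\lambda^*$, with $\|\phi_\lambda\|=1$. By (\ref{outer}), $\|\phi_\lambda^*\|\le e^{o(1)/\hh}$. Both live on one level, with $hk\le1$. Since $\eps\Re w_k\le1/4+\OO(\eps)$, we may apply (\ref{tail}) to $L-w_k(\lambda)$ and its transpose on $\{hn\ge7/4\}$. It shows that the parts of $\phi_\lambda$ and $\phi^*_\lambda$ with $hn>2$ are $\OO(e^{-1/Ch})$.

Let $\phi$ and $\phi^*$ be the sums $\sum_{\cal E}\phi_\lambda$ and $\sum_{\cal E}\phi_\lambda^*$, with those parts deleted. On $\gamma_\lambda$ we obtain
\begin{equation}\label{Y}
Y(z):=\phi^*(P^1-z)^{-1}\phi=\sum_{\lambda'\in{\cal E}}\frac1{\lambda'-z}+o(1)=\frac1{\lambda-z}+\OO(h^{-4}).
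\end{equation}
Thus $|Y|\ge1$ on $\gamma_\lambda$, and the winding number of $Y$ along $\gamma_\lambda$ is $-1$.

Put
\[
W_2=t(\phi v^*+v\phi^*),\qquad W=W_1+W_2 .
\]
The matrix of $W_2$ has $\OO(h^{-4})$ nonzero entries. They have size at most $te^{1/h}$, and all their indices are at most $2/h$. By Lemma \ref{app}(c), $\tn{W_2}\le e^{-1/h}$ if $C_2$ is large. So $W$ is negligible.

Since $v,v^*$ and $\phi,\phi^*$ belong to different summands of $P^1$,
\[
\det\big(1+\eps W_2(P^1-z)^{-1}\big)=1-\eps t^2\,\Sigma(z)Y(z)/d(z).
\]
The eigenvalues of $P^1$ in $D(\lambda,h^{N_1})$ are the one outer eigenvalue and the zeros of $d$. By (\ref{WA}), the number of eigenvalues of $P^0_\eps+\eps W$ in this disc is therefore $1$ plus the winding number of $d-\eps t^2\Sigma Y$ along $\gamma_\lambda$. By (\ref{beat}) and (\ref{Y}), this winding number equals that of $\Sigma Y$. It is $-1$, because $\Sigma$ is holomorphic and has no zeros. The disc thus contains no eigenvalue.
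\end{proof}

\begin{proof}[Proof of Theorem \ref{B}{\rm(ii)}]
Let $N_0=N_1+1$ and $n_d=\#(E_d\cap\RR)$. If at least $n_d/2$ of these points are at distance more than $h^{N_0}$ from ${\rm Spec}(P^0_\eps)$, take $W=0$.

Otherwise at least $n_d/2$ of them lie within $h^{N_0}$ of an eigenvalue of $P^0_\eps$. The points of $E_d$ are at mutual distances at least $\eps h/C$, so only $\OO(\nu)=o(n_d)$ of them lie within $2h^3$ of an exceptional eigenvalue. Hence at least $n_d/3$ of them lie within $h^{N_0}$ of an isolated eigenvalue.

Cover $\RR$ by $\OO((\eps/r)^2)$ discs of radius $r/2$ with centers in $\RR$. One of them, with center $z_*$, contains at least $(r/\eps)^2n_d/C$ of these points. Take $W$ from Proposition \ref{remove} for this $z_*$. Each of these points is then at distance at least $h^{N_1}-h^{N_0}>h^{N_0}$ from ${\rm Spec}(P^0_\eps+\eps W)$. Since $(r/\eps)^2=C_3^{-2}e^{-2C_3/\theta}$, the proof is complete.
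\end{proof}

\appendix
\section{Symbol estimates for the perturbations}

We keep the notation $\tn\cdot$ and $\Pi$ of Section 5, with $Z$ fixed, and we put $\ell=\log(1/h)$. Note that $\tn{B\otimes B'}\le\tn B\,\tn{B'}$.

\begin{lemma}\label{app}
Let $h\ll\eps\le h^{\delta_0}$, and let $h$ be small.
\begin{enumerate}
\item[\rm(a)] For $1\le|j|\le C_*/\hh$ there is a trace class operator $B_j$ with $\tn{B_j}\le e^{C\eta/\hh}$, where $C$ depends only on $C_*$, such that for every fixed $t$,
\[
\|\Pi(B_j-U^{-1}e^{ijx}U)\Pi\|=\OO(e^{-t/\hh}).
\]
\item[\rm(b)] Let ${\cal S}'$ consist of $\OO(\ell^4\eps/h)$ integers in $[1/(8h),1/h]$, and let $k\in{\cal S}'$. There are a diagonal operator $\chi_k$ and an operator $\chi_k^+$ raising the index by one, with $\tn{\chi_k},\tn{\chi_k^+}\le e^{o(1)/\hh}$, such that $\chi_ke_l=\delta_{kl}e_k$ and $\chi_k^+e_l=\delta_{kl}e_{k+1}$ for $l\in{\cal S}'$.
\item[\rm(c)] If $hn,hn'\le2$, then $\tn{e_ne_{n'}^*}\le e^{C/h}$.
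\end{enumerate}
\end{lemma}

\begin{proof}
For $B=b^w$, let $\|B\|_\eta$ be the supremum of $\|b(\cdot+iY)^w\|$ over the imaginary parts $Y$ in our tube. Translations respect the Weyl composition, so this norm is submultiplicative.

By Mehler's formula, $e^{-\NN}$, $\tau_+=a^*e^{(1-\NN)/2}$ and $\tau_-=\tau_+^*$ have entire symbols. These are bounded in the Schwartz space on each translate of $\R^2$ in the tube, uniformly in $h$. Their translates thus have trace class norms $\OO(1/h)$. A Weyl symbol is bounded by twice the trace class norm of its operator. Hence, if $B'$ is one of these three operators and $B$ is a polynomial in them,
\begin{equation}\label{sup}
\tn{B'B}\le Ch^{-1}\|B\|_\eta .
\end{equation}
Since $\sqrt se^{(1-s)/2}\le1$ for $s\ge0$, we have $\|\tau_\pm\|\le e^{h/2}$. The Calder\'on--Vaillancourt theorem then gives $\|\tau_\pm\|_\eta\le1+C\eta$.

(a) For $j>0$, on the range of $\Pi$, we have $U^{-1}e^{\pm ijx}U=\tau_\pm^jm_{\pm j}(\NN)$, where
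\[
m_j(s)=\prod_{l=0}^{j-1}e^{(s+hl-1)/2},\qquad m_{-j}(s)=\prod_{l=0}^{j-1}\frac{e^{(s-hl-h-1)/2}}{s-hl}.
\]
Each factor is $1+\OO(|s-1|+\sqrt\eps)$. As functions of $\zeta=1-e^{1-s}$, the $m_{\pm j}$ are therefore holomorphic and bounded by $e^{C/(\ell\hh)}$ for $|\zeta|\le1/\ell$. Let $\widetilde m_{\pm j}$ be their Taylor polynomials in $\zeta$ of degree $n_*=[1/(\hh\sqrt\ell)]$, and put
\[
B_{\pm j}=\tau_\pm^j\,\widetilde m_{\pm j}(1-e^{1-\NN}).
\]
By Cauchy's inequalities, the second factor has $\|\cdot\|_\eta$-norm at most $e^{C/(\ell\hh)}(C\ell)^{n_*}=e^{o(1)/\hh}$. With (\ref{sup}) this gives the bound on $\tn{B_{\pm j}}$. On the range of $\Pi$ we have $\zeta=\OO(\sqrt\eps)$. There the Taylor remainder is at most $e^{C/(\ell\hh)}(C\ell\sqrt\eps)^{n_*}\le e^{-\sqrt\ell/(C\hh)}$, because $\eps\le h^{\delta_0}$.

(b) Put
\[
\chi_k=e^{hk-\NN}\prod_{l\in{\cal S}'\setminus\{k\}}\frac{e^{-\NN}-e^{-hl}}{e^{-hk}-e^{-hl}},\qquad\chi_k^+=\frac{\tau_+\chi_k}{\|\tau_+e_k\|}.
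\]
We have $\|\tau_+e_k\|\sim1$. By (\ref{sup}), both norms are at most $\exp(C\ell^5\eps/h)$, and $\ell^5\eps/h=\ell^5\sqrt\eps/\hh=o(1/\hh)$.

(c) The operator $\sum_{n,n'}\zeta^n\zeta'^{\,n'}(h^{n+n'}n!\,n'!)^{-1/2}e_ne_{n'}^*$ has the Weyl symbol
\[
2\exp\Big(h^{-1}\big(-x^2-\xi^2+\sqrt2\,\zeta(x-i\xi)+\sqrt2\,\zeta'(x+i\xi)-\zeta\zeta'\big)\Big).
\]
For $|\zeta|=|\zeta'|=1$ this is $\OO(e^{C/h})$ in the tube. Apply Cauchy's inequalities, and use $h^nn!\le2^{2/h}$.
\end{proof}

\end{document}
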